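# Prescribing the cusp types of a commensurability class of hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$. We prove that every nonempty set of closed flat $n$-manifolds that is closed under finite covers is exactly the set of cusp types of some commensurability class of hyperbolic $(n+1)$-manifolds. The number of such classes grows superexponentially with volume. For orientable hyperbolic 4-manifolds this gives a complete classification: exactly fourteen sets of cusp types occur.

## 1. Introduction

Unless a boundary is mentioned, hyperbolic manifolds are connected, complete and of finite volume. Flat manifolds are closed and connected, and are considered up to diffeomorphism. The *type* of a cusp is its cross-section.

For a commensurability class $\mathcal C$ of cusped hyperbolic $(n+1)$-manifolds, let $\operatorname{Cusp}(\mathcal C)$ be the set of types of all cusps of all manifolds in $\mathcal C$. We ask which sets of flat manifolds arise in this way.

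### Previous results

- Long–Reid [LR] and McReynolds [McR] showed that each flat manifold lies in $\operatorname{Cusp}(\mathcal C)$ for some arithmetic class $\mathcal C$.
- Sell [S] determined $\operatorname{Cusp}(\mathcal C)$ for arithmetic 4-manifolds. The 3-torus, the $\frac12$-twist and the Hantzsche–Wendt manifold always occur. Each of the $\frac13$-, $\frac14$- and $\frac16$-twists is avoided by infinitely many arithmetic classes and infinitely many non-arithmetic ones.
- McCoy and Sell [MS1, Theorem 1.1] settled the arithmetic case in all dimensions. A flat manifold $B$ occurs in the class of a rational form $q$ if and only if $q\cong f\oplus\langle1,-1\rangle$ with $f$ invariant under a rational holonomy representation of $B$. Their obstruction also applies to quasi-arithmetic manifolds.
- For $3\le n\le6$, one arithmetic class contains every flat $n$-manifold [GMS]. For every $n\ge24$, some two flat $n$-manifolds never occur in the same arithmetic or quasi-arithmetic class [MS2].
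- Chen and Rizzi [CR] realized each flat 3-manifold as the type of all cusps of a hyperbolic 4-manifold. That result concerns one manifold rather than its commensurability class.

The obstructions above come from quadratic forms. They cannot exclude a flat manifold that occurs in every arithmetic class, as 37216 of the 38746 flat 6-manifolds do [GMS].

### New results

Call a set $S$ of flat $n$-manifolds *cover-closed* if it contains every finite cover of each of its members.

**Theorem A.** *Let $n\ge3$ and let $S$ be a nonempty cover-closed set of flat $n$-manifolds.*

1. *There is a hyperbolic $(n+1)$-manifold $M$ whose set of cusp types is exactly $S$, and such that $\pi_1M$ is its own commensurator in $\operatorname{Isom}(\mathbb H^{n+1})$. Its commensurability class $\mathcal C$ satisfies $\operatorname{Cusp}(\mathcal C)=S$. If all members of $S$ are orientable, then $M$ can be taken orientable.*
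2. *There is $c>0$ such that, for all large $x$, there are at least $x^{cx}$ pairwise incommensurable such manifolds of volume at most $x$.*

Part 2 is optimal up to the value of $c$, since there are at most $x^{Cx}$ hyperbolic $(n+1)$-manifolds of volume at most $x$ [BGLM].

In the setting of [S] we also prove the converse.

**Theorem B.** *A set of orientable flat 3-manifolds is the set of cusp types of the orientable manifolds in some commensurability class of cusped hyperbolic 4-manifolds if and only if it satisfies the following conditions.*

- *It contains the 3-torus.*
- *If it contains the $\frac14$-twist, the $\frac16$-twist or the Hantzsche–Wendt manifold, then it contains the $\frac12$-twist.*
- *If it contains the $\frac16$-twist, then it contains the $\frac13$-twist.*

*There are fourteen such sets, and each is realized by infinitely many classes.*

By [S], only four of the fourteen sets come from arithmetic classes.

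The two extreme choices of $S$ in Theorem A give the following.

**Corollary.** *Let $n\ge3$.*

1. *There are infinitely many commensurability classes of cusped hyperbolic $(n+1)$-manifolds in which every cusp of every manifold is a torus.*
2. *There is a single hyperbolic $(n+1)$-manifold that has every flat $n$-manifold as a cusp type.*

The first step of the proof strengthens the arithmetic realization theorems of [LR, McR, S, MS1], which control only one cusp.

**Theorem C.** *Let $\mathcal C$ be an arithmetic class of dimension $n+1\ge4$, and let $B\in\operatorname{Cusp}(\mathcal C)$. Then some manifold in $\mathcal C$ has a cusp of type $B$, and all of its cusp types are finite covers of $B$.*

I do not prove the converse of Theorem A in general. The set $\operatorname{Cusp}(\mathcal C)$ is cover-closed whenever finite-index subgroups of cusp groups are separable. This holds for arithmetic lattices, but I do not know it for all lattices. Theorem B does not need it.

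### Method

We prove Theorem C using the cohomology classes of Millson's geodesic hypersurfaces [Mi] in a congruence cover. We then join the resulting manifolds by interbreeding [GPS], changing one coefficient of the quadratic form at a time, in a way that creates no new cusp types. Finally we attach everything to one congruence manifold, whose boundary components are labelled by pieces from distinct commensurability classes. The labels force every element of the commensurator, up to an element of the fundamental group, to be congruent to the identity.

The use of free products and separability follows Agol [A] and Belolipetsky–Thomson [BT]. Recognizing pieces by their commensurability class follows [GPS], Raimbault [R] and Gelander–Levit [GL]. Counting by subgroups of a free group follows [BGLM, GL].

## 2. Notation and standard facts

Fix $n\ge3$. Write $\mathbb H=\mathbb H^{n+1}\subset\mathbb R^{n+1,1}$, with isometry group $O^+(n+1,1)$. Bilinear forms are written $(x,y)$, and $|x|^2=(x,x)$. Quadratic spaces are over $\mathbb Q$. Two are *similar* if they become isometric after one form is multiplied by a nonzero rational number.

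**Hyperplanes.** A vector $u$ with $|u|^2>0$ defines a co-oriented hyperplane $H_u=u^\perp\cap\mathbb H$.

- If $(u,u')^2>|u|^2|u'|^2$, then $H_u$ and $H_{u'}$ have no common point, even at infinity.
- If $(u,u')=|u|^2=|u'|^2$ and $u\ne u'$, then they are disjoint and share only the ideal point $u-u'$. Seen from that point, they are parallel and co-oriented in the same direction.

**Coordinates at a cusp.** Let $U$ be the plane with basis $e,e'$, where $|e|^2=|e'|^2=0$ and $(e,e')=-1$. For a positive definite space $E$ of dimension $n$, put $V_E=E\oplus U$ and identify $V_E\otimes\mathbb R$ with $\mathbb R^{n+1,1}$.

The Euclidean isometry $x\mapsto hx+a$ of $E$ acts on $V_E$ as $\tau_ah$. Here $h$ fixes $U$ pointwise, and
$$\tau_ae=e,\qquad \tau_ax=x+(x,a)e\quad(x\in E),\qquad \tau_ae'=e'+a+\tfrac12|a|^2e .$$
For $x\in E$ and rational $s>0$, put $v_s(x)=\tau_x(e-se')$. Then
$$(v_s(x),v_t(y))=s+t-\tfrac12st\,|x-y|^2. \tag{1}$$
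In the upper half-space model with $e$ at infinity, $H_{v_s(x)}$ is the hemisphere with centre $x$ and radius $\sqrt{2/s}$. Moreover,
$$E\cong F\oplus\langle2s\rangle\quad\Longrightarrow\quad v_s(x)^\perp\cong E\oplus\langle-2s\rangle\cong F\oplus U. \tag{2}$$

**Congruence groups.** Let $L\subset V_E$ be a lattice on which the form is integral. Then $O^+(L)$ has finite covolume, and its parabolic fixed points are the rational isotropic lines. For $N\ge3$ put
$$\Gamma_L(N)=\{g\in O^+(L):(g-1)L\subset NL\}.$$
This group preserves orientation, and it is torsion-free by Minkowski's lemma.

All cusps of $\mathbb H/\Gamma_L(N)$ are tori. Indeed, an element fixing a primitive isotropic vector $w\in L$ acts on the definite lattice $(L\cap w^\perp)/\mathbb Zw$ with finite order and trivially modulo $N$, hence trivially.

We use two further facts.

**(F1)** Let $\Delta<\operatorname{Isom}(\mathbb H)$ be a lattice. Let $Y$ be a totally geodesic subspace of dimension at least 2 whose $\Delta$-orbit is locally finite. Then $\operatorname{Stab}_\Delta(Y)$ acts on $Y$ with finite covolume, so its limit set is $\partial Y$.

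This is standard. The map $Y/\operatorname{Stab}_\Delta(Y)\to\mathbb H/\Delta$ is proper, so its domain is the union of a compact set and finitely many cusps with compact cross-section.

**(F2)** Every geometrically finite subgroup of an arithmetic lattice of simplest type in $\operatorname{Isom}(\mathbb H)$ is an intersection of finite-index subgroups.

This is due to Bergeron, Haglund and Wise [BHW, Corollary 1.12 and the final remark]; it is stated in this form in [KRS]. It applies to every finite-index subgroup of $O^+(L)$.

## 3. Walls

A *wall* in a hyperbolic $(n+1)$-manifold is a connected, noncompact, properly embedded, co-oriented, totally geodesic hypersurface $\Sigma$ with the following property. Every cusp that $\Sigma$ enters is a torus cusp, and the parallel subtori in which $\Sigma$ meets a deep cross-section of that cusp are all co-oriented in the same direction.

Two walls are *separated* if they are disjoint and enter no common cusp.

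An *elevation* to a finite cover is a component of the preimage. Elevations of walls are walls, and elevations of two separated walls are separated.

**Lemma 3.1.** *The complement of finitely many pairwise separated walls is connected.*

*Proof.* Each wall enters a cusp. That cusp contains a loop that has nonzero intersection number with the wall and misses the other walls. So the dual cohomology classes of the walls are linearly independent. If the complement were disconnected, the boundary of one component would give a nontrivial relation among them. ∎

The facts about hyperplanes in §2 give the following criterion directly.

**Lemma 3.2.** *Let $\Lambda\le O^+(L)$ be torsion-free of finite index. Let $v\in V_E$ satisfy $|v|^2>0$ and $v^\perp\cong F\oplus U$. Suppose that:*

- *for every $\gamma\in\Lambda$, either $(v,\gamma v)=|v|^2$ or $|(v,\gamma v)|>|v|^2$;*
- *every rational isotropic line in $v^\perp$ represents a torus cusp of $\mathbb H/\Lambda$.*

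*Then $H_v$ projects to a wall isometric to $H_v/\operatorname{Stab}_\Lambda(v)$.* ∎

We call such a wall an *$F$-wall*, and a *congruence $F$-wall* if $\Lambda=\Gamma_L(N)$. Any two $F$-walls have a common finite cover, since both are defined by arithmetic subgroups of $O^+(F\oplus U)$.

**Lemma 3.3.** *Let $F_1,\dots,F_r\subset E$ be subspaces of dimension $n-1$, not necessarily distinct. There are an integral lattice $L\subset V_E$ and vectors $v_1,\dots,v_r\in L$ such that, for all large $N$:*

1. *$H_{v_i}$ projects to an $F_i$-wall in $\mathbb H/\Gamma_L(N)$, and these walls are pairwise separated;*
2. *all the $H_{v_i}$ lie in the boundary of one component of $\mathbb H\smallsetminus\bigcup_i\Gamma_L(N)H_{v_i}$.*

*If $r\ge n+2$ and all $F_i$ are equal, we can also arrange that the $v_i$ generate $L$.*

*Proof.* Write $E=F_i\oplus\langle2s_i\rangle$. Choose points $x_i\in E$ so far apart that the closed balls with centres $x_i$ and radii $\sqrt{2/s_i}$ are disjoint. Let $v_i$ be a positive integer multiple of $v_{s_i}(x_i)$, chosen so that all $v_i$ lie in an integral lattice $L$. By (1) and (2), we have $v_i^\perp\cong F_i\oplus U$, and $(v_i,v_j)^2>|v_i|^2|v_j|^2$ for $i\ne j$.

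In the last case of the statement, take all $s_i=s$ and choose the $x_i$ on no common sphere or affine hyperplane. A nonzero linear functional evaluated at $v_s(x)$ is a nonzero polynomial of the form $\alpha+(\beta,x)+\kappa|x|^2$. Hence the $v_i$ span $V_E$, and we let $L$ be their integer span.

For $\gamma\in\Gamma_L(N)$ we have $(v_i,\gamma v_j)\equiv(v_i,v_j)\pmod N$. If $N>2\max_{i,j}|(v_i,v_j)|$, then either these two numbers are equal or the first has strictly larger absolute value. With Lemma 3.2, this proves part 1.

For part 2, choose a compact tree in $\mathbb H$ that has one endpoint on each hemisphere $H_{v_i}$ and otherwise lies outside all of them. Only finitely many $u\in L$ with $|u|^2=|v_i|^2$ have $H_u$ meeting this tree. For large $N$, the only one of these congruent to $v_i$ modulo $NL$ is $v_i$. So the tree meets no other translate of any $H_{v_i}$. ∎

**Lemma 3.4.** *Let $\Theta$ be a congruence $F$-wall. Let $L\subset V_E$ be an integral lattice, and let $v\in V_E$ satisfy $v^\perp\cong F\oplus U$. For all sufficiently divisible $N$, the manifold $H_v/\operatorname{Stab}_{\Gamma_L(N)}(v)$ is a finite cover of $\Theta$.*

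*Proof.* Let $\Theta$ be defined by $v'\in V_{E'}$ and $\Gamma_{L'}(N')$. Choose an isometry $\iota:v^\perp\to v'^\perp$. Define a $\mathbb Q$-linear map $\psi:\operatorname{End}(V_E)\to\operatorname{End}(V_{E'})$ by taking the $v^\perp$-block, conjugating it by $\iota$, and extending by zero on $v'$. There is an integer $c\ge1$ with $c\,\psi(\operatorname{End}L)\subset\operatorname{End}L'$.

Suppose that $cN'$ divides $N$ and that $g\in\Gamma_L(N)$ fixes $v$. Then $1+\psi(g-1)$ is the isometry that fixes $v'$ and acts on $v'^\perp$ as $\iota g\iota^{-1}$. It lies in $\Gamma_{L'}(N')$. So $\iota$ induces the required covering. ∎

**Lemma 3.5.** *Let $X=\mathbb H/\Lambda$, with $\Lambda\le O^+(L)$ torsion-free of finite index. Let each of $\Sigma_1,\Sigma_2$ be a wall or a cusp of $X$, and let $\Sigma_i'\to\Sigma_i$ be connected finite covers. Then some finite cover of $X$ contains elevations of $\Sigma_1$ and $\Sigma_2$ isomorphic to $\Sigma_1'$ and $\Sigma_2'$.*

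*Proof.* Let $A_i\le\Lambda$ be the stabilizer of a lift of $\Sigma_i$, and let $A_i'\le A_i$ correspond to $\Sigma_i'$. The group $A_i'$ has a finite-sided convex fundamental polyhedron $D_i\subset\mathbb H$ whose interior contains a closed half-space $O_i$. For a cusp, take the vertical prism over a Euclidean Dirichlet domain. For a wall, take the preimage under orthogonal projection of a finite-sided fundamental polyhedron in the hyperplane.

Pairs of fixed points of loxodromic elements of $\Lambda$ are dense in $\partial\mathbb H\times\partial\mathbb H$. So a high power $\gamma$ of a suitable loxodromic element maps the closure of $\mathbb H\smallsetminus O_2$ into the interior of $O_1$. Replace $A_2,A_2',D_2$ by their conjugates and translate under $\gamma$. Now $O_1$ lies in the interior of $D_1$, and the opposite closed half-space lies in the interior of $D_2$.

Klein's combination theorem shows that $G=\langle A_1',A_2'\rangle$ is the free product $A_1'*A_2'$, with fundamental polyhedron $D_1\cap D_2$. (Concretely, $\mathbb H/G$ is obtained by deleting these two half-spaces from $\mathbb H/A_1'$ and $\mathbb H/A_2'$ and gluing along $\partial O_1$.) Thus $G$ is geometrically finite.

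Free factors are malnormal, and $A_i'$ is infinite and of finite index in $A_i$. Hence $G\cap A_i=A_i'$. By (F2), some finite-index subgroup $\Lambda'\le\Lambda$ contains $G$ and omits a representative of each nontrivial coset of $A_i'$ in $A_i$, for $i=1,2$. Then $\Lambda'\cap A_i=A_i'$. ∎

## 4. Arithmetic manifolds all of whose cusps cover $B$

Let $B$ be a flat $n$-manifold. Put $P=\pi_1B$, with translation subgroup $T$ and holonomy group $\Phi=P/T$. Let $E$ be $T\otimes\mathbb Q$ with any $\Phi$-invariant positive definite rational form. Such forms exist by averaging.

**Proposition 4.1.** *There are an integral lattice $L\subset V_E$ and a torsion-free finite-index subgroup $\Lambda\le O^+(L)$ such that $X_B=\mathbb H/\Lambda$ has the following properties.*

1. *It has a cusp of type $B$, and all of its cusp types are finite covers of $B$.*
2. *It contains an $F$-wall for some $F$.*
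3. *It is orientable if $B$ is.*

Together with the theorem of [MS1] quoted in §1, this proves Theorem C.

We will twice use the following observation:
$$p\in P,\quad t\in T,\quad k\ge1,\quad p^k=t^k\quad\Longrightarrow\quad p=t. \tag{3}$$
Indeed, $p$ commutes with the translation $t^k$, hence with $t$. So $(pt^{-1})^k=1$, and $P$ is torsion-free.

*Proof of Proposition 4.1.*

**Step 1: choices.** Since $H^2(\Phi;E)=0$, the inclusion $T\subset E$ extends to an embedding $P\le E\rtimes\Phi$. Its image lies in $K\rtimes\Phi$ for some $\Phi$-invariant lattice $K\subset E$. After conjugating by a homothety, we may assume that $K$ is even. Put $L=K\oplus\mathbb Ze\oplus\mathbb Ze'$, so that $P\le O^+(L)$, and write $\Gamma(N)=\Gamma_L(N)$.

Choose a vector of $K$ with squared length $2s$, where $s\ge5$, and put $v=e-se'$. By (2), $v^\perp\cong F\oplus U$ for some $F$. Choose an integer $m>s$ with $mK^*\subset T$, where $K^*\supset K$ is the dual lattice.

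Let $k_1,\dots,k_n$ be a basis of $K$, and put
$$t_i=k_1+ik_2+\dots+i^{n-1}k_n+i^ne\qquad(1\le i\le2n).$$
By the Vandermonde determinant, any $n+1$ of the $t_i$ form a basis of $e^\perp$, and any $n$ of them project to a basis of $e^\perp/\mathbb Qe=E$. Let $b=\max_i|t_i|^2$. Choose an integer $d\ge1$ such that $d(L\cap e^\perp)$ lies in the integer span of any $n+1$ of the $t_i$.

Let $r_0=|GL_{n+2}(\mathbb F_3)|$. The order of every torsion element of $GL(L)$ divides $r_0$. Fix a multiple $N>2b$ of $m\,d\,r_0\,s^2$, and put
$$\Lambda_1=P\,\Gamma(N).$$

The stabilizer of $e$ in $\Gamma(N)$ is $\{\tau_a:a\in NK\}$, which lies in $P$. So the stabilizer of $e$ in $\Lambda_1$ is $P$.

The group $\Lambda_1$ is torsion-free (compare [McR]). Suppose that $g\in p\Gamma(N)$ has finite order, with $p\in P$. Then $p^{r_0}\in P\cap\Gamma(N)$, so $p^{r_0}=\tau_a^{r_0}$ for some $a\in mK\subset T$. By (3), $p=\tau_a\in\Gamma(m)$. Hence $g\in\Gamma(m)$, and $g=1$.

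Since $N>2b$ and $(t_i,\gamma t_i)\equiv|t_i|^2\pmod N$ for $\gamma\in\Gamma(N)$, Lemma 3.2 shows that each $H_{t_i}$ projects to a wall $\Sigma_i$ in $\mathbb H/\Gamma(N)$. These walls intersect one another. Call a primitive isotropic vector $w\in L$ *special* if at least $n+1$ of the $\Sigma_i$ enter the cusp of $\mathbb H/\Gamma(N)$ represented by $w$.

**Step 2: if $w$ is special, then $(v,w)\ne0$ and $\operatorname{Stab}_{\Lambda_1}(w)$ embeds in $P$.**

There are a set $I$ of $n+1$ indices and vectors $u_i\in\Gamma(N)t_i\cap w^\perp$ for $i\in I$. The form is positive semidefinite on both $e^\perp$ and $w^\perp$. By the Cauchy–Schwarz inequality, $(u_i,u_j)$ and $(t_i,t_j)$ have absolute value at most $b$. They are congruent modulo $N>2b$, so they are equal.

Hence the linear map $\sigma:e^\perp\to w^\perp$ defined by $\sigma t_i=u_i$ for $i\in I$ preserves the form. Since $u_i\equiv t_i\pmod{NL}$ and $md$ divides $N$,
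$$\sigma y\equiv y\pmod{mL}\qquad\text{for all }y\in L\cap e^\perp. \tag{4}$$

The vector $\sigma e$ is a nonzero isotropic vector of $w^\perp$, so it is a multiple of $w$. By (4), $(v,\sigma e)\equiv s$ and $(e',\sigma e)\equiv-1$ modulo $m$. As $0<s<m$, we get $(v,w)\ne0$ and $(e',w)\ne0$.

The map $\sigma$ induces an isometry $E\to w^\perp/\mathbb Qw$, which we use to identify these spaces. Since $\sigma K\subset L$, the image of $L\cap w^\perp$ in $E$ pairs integrally with $K$. It therefore lies in $K^*$.

The group $Q=\operatorname{Stab}_{\Lambda_1}(w)$ acts on the affine space
$$\{y\in\mathbb R^{n+1,1}:(y,w)=(e',w)\}/\mathbb Rw .$$
Each class contains exactly one isotropic vector, so this space is equivariantly identified with $\partial\mathbb H\smallsetminus\{w\}$. In particular, the action is faithful. Taking $e'$ as origin, we obtain a faithful affine action of $Q$ on $E\otimes\mathbb R$.

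Let $g\in Q$, and write $g\in p\Gamma(N)$ with $p=\tau_ah\in P$. We compute the affine map defined by $g$.

- *Linear part.* For $i,j\in I$, the numbers $(gu_i,u_j)$ and $(pt_i,t_j)$ are congruent modulo $N$ and have absolute value at most $b$. So they are equal, and the linear part is $h$.
- *Translation part.* This is the image in $E$ of $ge'-e'\in L\cap w^\perp$. By (4),
$$ge'-e'\equiv pe'-e'\equiv\sigma(pe'-e')\pmod{mL}.$$
The first and last vectors lie in $w^\perp$, so they differ by an element of $m(L\cap w^\perp)$. The last has image $a$ in $E$. Hence the translation part lies in $a+mK^*\subset a+T$.

So $g$ acts as an element of $Tp\subset P$. This completes Step 2.

**Step 3: making the other cusps tori.** Let $\varphi_i:\Gamma(N)\to\mathbb Z$ be intersection number with $\Sigma_i$. It vanishes on the group of every cusp that $\Sigma_i$ does not enter.

The lifts of $\Sigma_i$ through $e$ form a periodic family of parallel hyperplanes, all co-oriented in the same direction. Hence there are constants $\kappa_i\ne0$ with
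$$\varphi_i(\tau_a)=\kappa_i\,(a,t_i)\qquad(a\in NK).$$
For each set $I'$ of $n$ indices, $(\varphi_i)_{i\in I'}$ therefore embeds $NK$ as a finite-index subgroup of $\mathbb Z^n$. Let $k=[\Lambda_1:\Gamma(N)]$. We can choose $\ell\ge1$ so that, for every such $I'$ and every $a\in NK$,
$$\varphi_i(\tau_a)\equiv0\pmod\ell\ \text{ for all }i\in I'\quad\Longrightarrow\quad a\in kNK. \tag{5}$$

Let $\Delta$ be the kernel of $\Gamma(N)\to H_1(\Gamma(N);\mathbb Z/\ell)$. It is normal and of finite index in $O^+(L)$. Put
$$\Lambda=P\Delta\le\Lambda_1 .$$

Suppose that $w$ is not special. Then there is a set $I'$ of $n$ indices such that no $\Sigma_i$ with $i\in I'$ enters the cusp at $w$. Let $g\in p\Delta$ fix $w$, where $p\in P$. We have $g^k\in\Gamma(N)$ and $g^k\in p^k\Delta$, so
$$\varphi_i(p^k)\equiv\varphi_i(g^k)=0\pmod\ell\qquad(i\in I').$$
By (5), $p^k=\tau_a^k$ for some $a\in NK$. By (3), $p=\tau_a\in\Gamma(N)$, so $g\in\Gamma(N)$. Thus $w$ represents a torus cusp of $\mathbb H/\Lambda$, and a torus finitely covers $B$.

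If $w$ is special, then $\operatorname{Stab}_\Lambda(w)$ embeds in $P$ by Step 2. The image contains $\mathbb Z^n$, so it has finite index. By Bieberbach's theorem, the type of this cusp is a finite cover of $B$.

Finally, $\operatorname{Stab}_\Lambda(e)=P$. This proves property 1. Property 3 holds because $\Gamma(N)$ preserves orientation.

**Step 4: the wall.** By Step 2, no isotropic vector of $v^\perp$ is special. By Step 3, all rational isotropic lines in $v^\perp$ represent torus cusps.

Let $\gamma\in p\Gamma(N)$ with $p=\tau_ah\in P$. Since $K$ is even and $s^2$ divides $N$, formula (1) gives
$$(v,\gamma v)\equiv(v,pv)=2s-\tfrac12s^2|a|^2\equiv2s\pmod{s^2}.$$
Here $|v|^2=2s$ and $s^2>4s$. So either $(v,\gamma v)=|v|^2$ or $|(v,\gamma v)|>|v|^2$. Lemma 3.2 gives property 2. ∎

## 5. Gluing

### 5.1 Spacers

Let $\Sigma$ be a cusped hyperbolic $n$-manifold. A *spacer* for $\Sigma$ is a connected, complete, finite-volume hyperbolic $(n+1)$-manifold $D$ whose boundary is totally geodesic and is identified with two copies of $\Sigma$, subject to the following condition. Each cusp of $D$ that meets $\partial D$ has a horospherical cross-section isometric to $C\times[0,t]$, where $C$ is a cross-section of an end of $\Sigma$, and where $(c,0)$ and $(c,t)$ are the two copies of the point $c\in C$.

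Spacers for $\Sigma$ can be stacked end to end, and the result is a spacer.

**Making a spacer.** Let $\Sigma$ be a wall in $Y$. Cut $Y$ along $\Sigma$ to get a manifold $W$ with boundary $\Sigma^+\sqcup\Sigma^-$. It is connected by Lemma 3.1. Let $D(Y,\Sigma)$ be the double of $W$ along $\Sigma^-$ only.

By the co-orientation condition, each cusp entered by $\Sigma$ is cut into product slabs, each running from an end of $\Sigma^+$ to an end of $\Sigma^-$. After doubling, each slab runs from an end of $\Sigma^+$ to its own mirror image. So $D(Y,\Sigma)$ is a spacer. Its cusps disjoint from the boundary are two copies of each cusp of $Y$ not entered by $\Sigma$. These include all non-torus cusps of $Y$.

**Inserting a spacer.** Suppose that $\Sigma$ is also a wall in $X$. Cut $X$ along $\Sigma$ and glue in a spacer $D$. In a deep cross-section of a cusp entered by $\Sigma$, each subtorus $C$ is replaced by a collar $C\times[0,t]$. So the cross-section closes up to a flat torus. It follows that the result is a complete hyperbolic manifold of finite volume, with the following properties.

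- Its cusps are those of $X$, with unchanged types, together with the cusps of $D$ disjoint from $\partial D$.
- Every wall of $X$ separated from $\Sigma$ remains a wall.
- It is orientable if $X$ is orientable and $D$ is a stack of spacers $D(Y,\Sigma)$ with each $Y$ orientable. Indeed, the two boundary components of such a double receive opposite orientations, as in $\Sigma\times[0,1]$.

### 5.2 Hybrids

A *rational structure* on $\mathbb R^{n+1,1}$ is the $\mathbb Q$-span of a basis whose inner products are rational.

A *hybrid* is a hyperbolic manifold $\mathbb H/\Gamma$ together with a finite, possibly empty, family of disjoint, properly embedded, two-sided, totally geodesic hypersurfaces called *seams*. The components of the complement of the seams are *pieces*, and the components of their preimages in $\mathbb H$ are *regions*. We require that for each region $R$, the group $\operatorname{Stab}_\Gamma(R)$ preserves a rational structure $V_R$. The *class* of $R$, and of its piece, is the similarity class of the quadratic space $V_R$. Lemma 5.1 shows that it is well defined.

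The arithmetic manifolds of §§3–4 are hybrids without seams. Cutting, doubling and inserting along walls disjoint from the seams again produces hybrids, if every gluing hypersurface is declared a seam. No new classes appear, since each new piece is isometric to an open subset of an old one.

The next lemma is a version of a principle from [GPS, R, GL].

**Lemma 5.1.** *Let $\mathbb H/\Gamma$ and $\mathbb H/\Gamma'$ be hybrids such that $\Delta=\Gamma\cap\Gamma'$ has finite index in both groups. If a region $R$ of the first meets a region $R'$ of the second, then $V_R$ and $V_{R'}$ are similar.*

*Proof.* Put $\Omega=R\cap R'$ and $G=\operatorname{Stab}_\Delta(\Omega)$. Then $G$ preserves both $V_R$ and $V_{R'}$. We first show that the limit set of $G$ spans $\mathbb R^{n+1,1}$. This is clear if neither hybrid has a seam, so assume that there is one.

Let $\mathcal H$ and $\mathcal H'$ be the two families of lifts of seams. Each is $\Delta$-invariant and locally finite, and consists of pairwise disjoint hyperplanes. Fact (F1) applies to each of these hyperplanes. It also applies to each transverse intersection of two of them, which has dimension $n-1\ge2$.

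Let $H\in\mathcal H\cup\mathcal H'$. The hyperplanes crossing $H$ all belong to one family, so their traces on $H$ are pairwise disjoint. Let $A$ be a component of the complement of these traces in $H$. We claim that the limit set of $\operatorname{Stab}_\Delta(A)$ spans the linear span of $H$.

If $A=H$, this is (F1). Otherwise, $A$ is not a half-space of $H$, because the orbit of a trace under $\operatorname{Stab}_\Delta(H)$ accumulates at every point of $\partial H$. So $A$ is bounded by at least two entire traces $Y_1,Y_2$. Exactly two of our hyperplanes contain $Y_i$, so a finite-index subgroup of $\operatorname{Stab}_\Delta(Y_i)$ preserves $A$. By (F1), the limit set of $\operatorname{Stab}_\Delta(A)$ contains $\partial Y_1\cup\partial Y_2$. This proves the claim.

Likewise $\Omega$ is not a half-space of $\mathbb H$, so it has faces in two distinct hyperplanes. The relative interior of each face is a set $A$ as above, and a subgroup of index at most 2 in $\operatorname{Stab}_\Delta(A)$ preserves $\Omega$. Hence the limit set of $G$ spans $\mathbb R^{n+1,1}$.

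In particular, $G$ is non-elementary. It therefore acts minimally on its limit set, and loxodromic fixed points are dense there.

Let $y\ne0$ lie in a $G$-invariant subspace of $\mathbb C^{n+2}$. Some loxodromic $\gamma\in G$ has a repelling isotropic eigenvector that is not orthogonal to $y$. Suitable multiples of $\gamma^jy$ then converge to the attracting eigenvector. So the subspace contains one limit point, hence all of them, and it equals $\mathbb C^{n+2}$.

By Burnside's theorem, $G$ spans the full complex matrix algebra. By dimension, its $\mathbb Q$-span equals both $\operatorname{End}_{\mathbb Q}(V_R)$ and $\operatorname{End}_{\mathbb Q}(V_{R'})$. The image of a rank-one element of this algebra is a real line containing nonzero vectors $y\in V_R$ and $\lambda y\in V_{R'}$. Applying the whole algebra to them gives $V_{R'}=\lambda V_R$. The form is rational on both spaces, so $\lambda^2\in\mathbb Q$, and the spaces are similar. ∎

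### 5.3 A common form for all walls

Put $F_*=\langle1,\dots,1,2\rangle$, of dimension $n-1$.

**Proposition 5.2.** *For each flat $n$-manifold $B$, there are a congruence $F_*$-wall $\Theta_B$ and a finite set $\mathcal V_B$ of similarity classes with the following property. Every connected finite cover of $\Theta_B$ is isometric to a wall, disjoint from the seams, in a hybrid $Y$ such that:*

- *$Y$ has a cusp of type $B$, and all of its cusp types are finite covers of $B$;*
- *the classes of the pieces of $Y$ lie in $\mathcal V_B$;*
- *$Y$ is orientable if $B$ is.*

*Proof.* Let $\Theta^0\subset X_B$ be the $F$-wall of Proposition 4.1. Write $F\cong\langle a_1,\dots,a_{n-1}\rangle$ and $F_*=\langle c_1,\dots,c_{n-1}\rangle$. Put $F^0=F$, and for $1\le j\le n-1$ put
$$F^j=\langle c_1,\dots,c_j,a_{j+1},\dots,a_{n-1}\rangle,\qquad E^j=\langle c_1,\dots,c_j,a_j,\dots,a_{n-1}\rangle .$$
The $n$-dimensional space $E^j$ contains both $F^{j-1}$ and $F^j$. By Lemma 3.3, some congruence manifold $X^j$ for $V_{E^j}$ contains an $F^{j-1}$-wall $\Xi^j$ and an $F^j$-wall $\Theta^j$ that are separated. Let $\mathcal V_B$ consist of the classes of $X_B$ and of the $X^j$.

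We show by induction that each $\Theta^j$ has the stated property of its finite covers. For $j=0$, apply Lemma 3.5 to the given cover of $\Theta^0$ and to the trivial cover of a cusp of type $B$.

Let $j\ge1$, and let $\Sigma$ be a connected finite cover of $\Theta^j$. Choose a common finite cover $\Sigma'$ of the $F^{j-1}$-walls $\Xi^j$ and $\Theta^{j-1}$. By Lemma 3.5, some finite cover $X'$ of $X^j$ has separated walls isometric to $\Sigma'$ and $\Sigma$. It is orientable, and all its cusps are tori.

By induction, $\Sigma'$ is a wall in a hybrid $Y'$ with the three listed properties. Insert $D(Y',\Sigma')$ into $X'$ along $\Sigma'$. By §5.1, the result has the three properties and contains $\Sigma$ as a wall disjoint from the seams.

Finally, take $\Theta_B=\Theta^{n-1}$. ∎

We also need infinitely many classes containing $F_*$-walls. Similar families are used in [GL].

**Lemma 5.3.** *The spaces $V_p=F_*\oplus\langle p\rangle\oplus U$, for primes $p\equiv5\pmod8$, are pairwise non-similar.*

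*Proof.* If $n$ is even, then $\dim V_p$ is even, so the determinant $-2p$ modulo squares is a similarity invariant.

Suppose that $n$ is odd. Both $2$ and $-2$ are non-squares modulo $p$. So over $\mathbb Q_p$, the space $F_*\oplus U$ is a sum of hyperbolic planes and one anisotropic unimodular plane. Hence the anisotropic kernel of $V_p$ over $\mathbb Q_p$ has dimension 3. For $p'\ne p$, the space $V_{p'}$ is unimodular at $p$ and has odd dimension, so its anisotropic kernel over $\mathbb Q_p$ has dimension 1. This dimension is a similarity invariant. ∎

## 6. Proof of Theorem A

### 6.1 Construction

The set $S$ is finite by Bieberbach's theorem, and it contains the torus. List it as $B_1,\dots,B_r$, with repetitions if necessary so that $r\ge n+2$.

By Lemma 5.3, choose $2r+1$ distinct primes $p_0$ and $p_i^\pm$ (for $1\le i\le r$), all congruent to 5 modulo 8, such that none of the corresponding classes $V_p$ lies in $\bigcup_i\mathcal V_{B_i}$.

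By Lemma 3.3, for each $i$ and each sign there is a congruence manifold $Z_i^\pm$ of class $V_{p_i^\pm}$ with three pairwise separated $F_*$-walls. Call one of these its *first wall*.

Apply Lemma 3.3 to $V_{p_0}$ with $r$ copies of $F_*$. We obtain vectors $v_1,\dots,v_r$ that **generate** an integral lattice $L$. For large $N$, put $\Gamma_0=\Gamma_L(N)$ and $X_0=\mathbb H/\Gamma_0$. Let $\Sigma_1,\dots,\Sigma_r\subset X_0$ be the resulting separated walls. By Lemma 3.4, we can choose $N$ so that each $\Sigma_i$ covers $\Theta_{B_i}$ and the first walls of $Z_i^+$ and $Z_i^-$.

By Lemma 3.5, we may replace $Z_i^\pm$ by a finite cover, and its three walls by elevations, so that its first wall is isometric to $\Sigma_i$. By Proposition 5.2, $\Sigma_i$ is also a wall in a hybrid $Y_i$ associated with $B_i$.

For each $i$, insert into $X_0$ along $\Sigma_i$ the stack
$$D(Z_i^-,\Sigma_i)\ \cup\ D(Y_i,\Sigma_i)\ \cup\ D(Z_i^+,\Sigma_i). \tag{6}$$

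To obtain many examples, we vary $Z=Z_1^+$. Place the base point of $Z$ on its first wall $\Sigma_1$. Recording the signed crossings of a loop with the other two walls defines a homomorphism $\theta$ from $\pi_1Z$ to the free group $\mathbf F$ of rank 2. It kills $\pi_1\Sigma_1$. By Lemma 3.1, both generators of $\mathbf F$ are represented by loops that leave $\Sigma_1$ on its positive side, return on that side, and otherwise miss it.

For a subgroup $J\le\mathbf F$ of finite index $k$, let $Z_J\to Z$ be the degree $k$ cover corresponding to $\theta^{-1}(J)$. The wall $\Sigma_1$ lifts isometrically at the base point. Let $W_J$ be $Z_J$ cut along this lift, with base point on $\Sigma_1^+$, and let $\rho_J:W_J\to Z$ be the natural local isometry. Lifting products of the two loops above shows that
$$\theta\bigl(\rho_{J*}\pi_1W_J\bigr)=J. \tag{7}$$

Let $M_J=\mathbb H/\Gamma_J$ be the hybrid obtained from the insertions (6), using $D_J=D(Z_J,\Sigma_1)$ in place of $D(Z_1^+,\Sigma_1)$. We attach $D_J$ so that its half $W_J$ is adjacent to the cut-open $X_0$.

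By §5.1, each $B_i$ is a cusp type of $M_J$, and every cusp type of $M_J$ is a finite cover of some $B_i$. Since $S$ is cover-closed, **the set of cusp types of $M_J$ is exactly $S$.** If all $B_i$ are orientable, so is $M_J$. Also,
$$\operatorname{vol}M_J\le c_1k \tag{8}$$
for a constant $c_1$ independent of $J$.

### 6.2 The commensurator

Call $X_0\smallsetminus\bigcup_i\Sigma_i$ the *central piece*. It is connected by Lemma 3.1. It is the only piece of class $V_{p_0}$, and no seam has it on both sides.

By Lemma 3.3, there is a component $R$ of $\mathbb H\smallsetminus\bigcup_i\Gamma_0H_{v_i}$ that has every $H_{v_i}$ in its boundary. Normalize each $\Gamma_J$ so that the covering $\mathbb H\to M_J$ extends the covering of the central piece by $R$. Then $R$ is a region of $M_J$, and
$$\operatorname{Stab}_{\Gamma_J}(R)=\operatorname{Stab}_{\Gamma_0}(R).$$

Each boundary hyperplane of $R$ has an outward normal in exactly one of the $2r$ orbits $\pm\Gamma_0v_i$. These orbits correspond to the $2r$ sides of the walls $\Sigma_i$. The pieces attached to those sides have the $2r$ distinct classes $V_{p_i^\pm}$. Hence:

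$(*)$ *The orbit containing the outward normal of a boundary hyperplane of $R$ is determined by the class of the region on its other side, by a rule independent of $J$.*

**Proposition 6.1.** *Let $g\in\operatorname{Isom}(\mathbb H)$. If $g\Gamma_Jg^{-1}\cap\Gamma_{J'}$ has finite index in both groups, then $g\in\Gamma_{J'}$.*

*Proof.* Apply Lemma 5.1 to $g\Gamma_Jg^{-1}$ and $\Gamma_{J'}$. It shows that the only regions of $M_{J'}$ that $gR$ can meet are those over the central piece. No two of these are adjacent, and $gR$ is open and connected. So $gR$ lies in one such region $R'$. By symmetry, $g^{-1}R'$ lies in one region of $M_J$, which must be $R$. Thus $gR=R'$. After multiplying $g$ on the left by an element of $\Gamma_{J'}$, we may assume that $gR=R$.

Let $H$ be a boundary hyperplane of $R$. The image under $g$ of the region of $M_J$ across $H$ meets the region of $M_{J'}$ across $gH$. By Lemma 5.1, these two regions have the same class. Taking $H=H_{v_i}$ and using $(*)$, we get $gv_i\in\Gamma_0v_i$. In particular,
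$$gv_i\equiv v_i\pmod{NL}\qquad(1\le i\le r).$$
The $v_i$ generate $L$, so $(g-1)L\subset NL$. Since $\det g=\pm1$, it follows that $gL=L$, and so $g\in\Gamma_0$. Therefore $g\in\operatorname{Stab}_{\Gamma_0}(R)\subset\Gamma_{J'}$. ∎

Taking $J'=J$ shows that $\Gamma_J$ is its own commensurator. Any group commensurable with $\Gamma_J$ lies in this commensurator, so every manifold commensurable with $M_J$ finitely covers $M_J$. The cusp types of such a manifold are finite covers of members of $S$, and hence lie in $S$. This proves part 1 of Theorem A.

### 6.3 Counting

Suppose that $M_J$ and $M_{J'}$ are commensurable. We show that $J=J'$.

By Proposition 6.1, the groups $\Gamma_J$ and $\Gamma_{J'}$ are themselves commensurable. Each is its own commensurator, so they are equal. This gives an isometry $f:M_J\to M_{J'}$ that is the identity on the central piece.

The spacer $D_J$ is the closure of the union of the pieces of class $V_{p_1^+}$. So $f(D_J)=D_{J'}$ by Lemma 5.1. Moreover, $f$ is the identity on the boundary component $\Sigma_1^+$ adjacent to the central piece.

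In the path metric of the double $D_J$, a point off the mirror is strictly closer to the boundary component in its own half than to the other one. To see this, fold a shortest path to the other component across the mirror, and shorten it at the resulting corner. It follows that $f(W_J)=W_{J'}$.

The local isometries $\rho_J$ and $\rho_{J'}\circ f$ from $W_J$ to $Z$ agree on $\Sigma_1^+$ and on its inward normals. So they agree everywhere, and (7) gives $J=J'$.

The group $\mathbf F$ has at least $k!$ subgroups of index $k$. Indeed, let one generator act on $\{1,\dots,k\}$ as a fixed $k$-cycle and the other as an arbitrary permutation. The stabilizers of $1$ in these actions are distinct.

By (8), there are therefore at least $\lfloor x/c_1\rfloor!$ pairwise incommensurable manifolds $M_J$ of volume at most $x$. This exceeds $x^{cx}$ for a suitable $c>0$ and all large $x$. Theorem A is proved. ∎

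## 7. Proof of Theorem B

The necessity of the conditions comes from a standard congruence argument, valid in all dimensions.

**Lemma 7.1.** *Let $P$ be a cusp group of a hyperbolic manifold $\mathbb H/\Gamma$, with translation subgroup $T$. If $T\le P'\le P$, then $P'$ is a cusp group of a finite cover.*

*Proof.* Choose a real basis adapted to the cusp as in §2, so that the linear part of an element of $P$ is a diagonal block of its matrix. The entries of the elements of $\Gamma$ lie in a finitely generated subring $A\subset\mathbb R$.

For each of the finitely many nontrivial linear parts $h$, choose a nonzero entry of $h-1$. Some maximal ideal $\mathfrak m\subset A$ omits the product of these entries, and $A/\mathfrak m$ is a finite field. The kernel $\Gamma_{\mathfrak m}$ of reduction modulo $\mathfrak m$ is normal and of finite index in $\Gamma$, and $\Gamma_{\mathfrak m}\cap P\le T$. Hence $P'\Gamma_{\mathfrak m}\cap P=P'$. ∎

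The six orientable flat 3-manifolds are distinguished by their holonomy groups:

| Manifold | 3-torus | $\frac12$-twist | $\frac13$-twist | $\frac14$-twist | $\frac16$-twist | Hantzsche–Wendt |
|---|---|---|---|---|---|---|
| Holonomy | $1$ | $\mathbb Z/2$ | $\mathbb Z/3$ | $\mathbb Z/4$ | $\mathbb Z/6$ | $(\mathbb Z/2)^2$ |

Let $B$ be one of them, with group $P$ and translation subgroup $T$. The holonomy group of a finite cover of $B$ is a subgroup of $P/T$. So every finite cover of $B$ is diffeomorphic to one defined by a group between $T$ and $P$.

Consequently, the three conditions of Theorem B say exactly that the set is nonempty and cover-closed. They are necessary by Lemma 7.1. By Theorem A, each set satisfying them is realized by infinitely many classes.

It remains to count these sets. There are two without the $\frac12$-twist: the torus alone, and the torus with the $\frac13$-twist. If the $\frac12$-twist is present, then the $\frac14$-twist and the Hantzsche–Wendt manifold may each be included or omitted, and there are three choices for the $\frac13$- and $\frac16$-twists. The total is $2+2\cdot2\cdot3=14$. ∎
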